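# Petersson norms of Harris–Soudry–Taylor lifts in all even weights and all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the Petersson norm of an explicit theta lift from Bianchi newforms to holomorphic Siegel cusp forms of degree two. It holds for every imaginary quadratic field, every even weight and every level, and it shows that the lift never vanishes. We also prove Namikawa's conjecture on the archimedean local integral, and we express all Fourier coefficients of the lift through modular symbols.

## 1. Introduction

### 1.1. Setting and known results

Let $F$ be an imaginary quadratic field of discriminant $-D$, with integers $\mathcal O$, norm $N$ and quadratic character $\chi$. Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_2(\mathbb A_F)$ with trivial central character and conductor $\mathfrak n$. As in [N], we assume throughout:

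* $\pi_\infty$ has parameter $(z/|z|)^{n+1}\oplus(z/|z|)^{-n-1}$, with $n\ge0$ even;
* $\pi$ is not isomorphic to its Galois conjugate $\pi^c$.

Put $\ell=n+1$ and $M=D^2N\mathfrak n$. Write the finite part of $L(s,\pi)$ as $\sum\lambda(\mathfrak a)N\mathfrak a^{-s}$, and define the Asai series
$$L^*(s)=\prod_{p\nmid M}(1-p^{-2s})^{-1}\sum_{m\ge1,\ (m,D)=1}\lambda(m\mathcal O)\,m^{-s}.$$
Its Euler factors at $p\nmid M$ are those of $L(s,\mathrm{As}^+\pi)$.

Harris, Soudry and Taylor [HST] lifted $\pi$ to $\mathrm{GSp}_4$. For tempered $\pi$, Berger, Dembélé, Pacetti and Şengün [BDPS] used Takeda's non-vanishing theorem to show that the lift contains a paramodular newform of level $M$. These results give no formula for the norm.

The best explicit result I know is Namikawa's [N, Theorem 5.7, Corollary 5.8]. He expresses the norm of a lift of Siegel level through $L(1,\mathrm{As}^+\pi)$, with four restrictions:

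1. The formula depends on a conjectural archimedean identity, checked only for $n\le 8$.
2. The ideal $\mathfrak n$ is square-free.
3. The ideal $\mathfrak n$ is prime to $D$.
4. The lift vanishes unless a root number condition holds at every prime dividing $N\mathfrak n$.

The analogous formulas for definite and split quadratic spaces [HN], [CI] also assume square-free level. Johnson-Leung and Rupert [JR] give local Schwartz functions that produce paramodular vectors, except for wildly ramified extensions, but they do not compute norms.

We give a formula with none of the four restrictions.

### 1.2. The lift

Let $G=\mathrm{Res}_{F/\mathbb Q}\mathrm{PGL}_2$. Let $V$ be the space of Hermitian matrices $x=\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix}$ over $F$, and put
$$Q(x)=-\det(x)/D,\qquad (x,y)=Q(x+y)-Q(x)-Q(y),\qquad L=V\cap M_2(\mathcal O).$$
For a pair $x=(x_1,x_2)$, we write $Q(x)$ for the matrix $\frac12((x_i,x_j))$.

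The elements of $\mathrm{GSO}(V)$ are the maps $[g,\alpha]:x\mapsto\alpha gxg^*$, with similitude factor $\alpha^2N\det g$. Put $H=\mathrm{SO}(V)$. The map $[g,\alpha]\mapsto g$ is a homomorphism $H\to G$ with kernel $\pm1$.

**Finite places.** If $p\nmid D$, let $\phi_p$ be the characteristic function of $L_p$. If $p\mid D$, let $\phi_p(x)=0$ unless $x\in L_p$, $Q(x)\in\mathbb Z_p$ and one of $a,b$ is a unit. In that case let $\phi_p(x)$ be the value of $\chi_p$ on that unit. Choose a generator $\nu$ of $\mathfrak n\mathcal O_p$ and put
$$j=[\mathrm{diag}(1,\nu),D],\qquad \Phi_p(x_1,x_2)=\phi_p(x_1)\,\phi_p(j^{-1}x_2),\qquad \Phi=\bigotimes_p\Phi_p.$$

**The real place.** Use coordinates $u=(u_1,u_2,u_3)$ and $u_4$ on $V_{\mathbb R}$, defined by
$$z=\sqrt D(u_1+iu_2),\qquad a=\sqrt D(u_4+u_3),\qquad b=\sqrt D(u_4-u_3).$$
Then $Q=|u|^2-u_4^2$. For a pair $x$, put $Q^+(x)=(u(x_i)\cdot u(x_j))$ and $Q^-(x)=(u_4(x_i)u_4(x_j))$. The action $x\mapsto|\det g|^{-1}gxg^*$ identifies $G(\mathbb R)$ with $\mathrm{SO}^+(3,1)$, and $K=\mathrm{PU}(2)$ with $\mathrm{SO}(3)$.

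Let $\mathcal H$ be the space of homogeneous harmonic polynomials of degree $\ell$ in $u$. Give it the invariant norm for which $q_0=(u_1+iu_2)^\ell$ has norm one. For $q\in\mathcal H$ and $t=(t_1,t_2)^T$, put
$$P_q(x;t)=\ell^{-1}\,\bigl(u(x_1)\times u(x_2)\bigr)\cdot(\nabla q)\bigl(u(t_1x_1+t_2x_2)\bigr).$$
This is homogeneous of degree $n$ in $t$. On such polynomials let $\tau(A)p(t)=\det(A)^2p(A^Tt)$. We use the $\mathrm U(2)$-invariant norm with $\|t_1^n\|=1$.

**The theta integral.** Let $U=U_0(\mathfrak n)\subset\mathrm{GL}_2(\widehat{\mathcal O})$. Let $f:G(\mathbb Q)\backslash G(\mathbb A)/U\to\mathcal H$ be a newform of $\pi$, so that $f(gk)=k^{-1}f(g)$ for $k\in K$. Put
$$\mathcal Y=G(\mathbb Q)\backslash G(\mathbb A)/KU,\qquad \langle f,f\rangle=\int_{\mathcal Y}\|f\|^2\,d\mu,$$
where $d\mu$ is hyperbolic volume. For $g\in\mathrm{GL}_2(\mathbb A_F)$, put $x_g=|\det g|_{\mathbb A_F}^{1/2}\,[g_\infty,1]^{-1}x$. For $Z=X+iY$ in the Siegel upper half space $\mathfrak H_2$, define
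$$\Theta_f(Z)=\sqrt{\det Y}\int_{\mathcal Y}\sum_{x\in V^2}\Phi([g_{\rm fin},1]^{-1}x)\,P_{f(g)}(x_g;t)\,e^{2\pi i\,\mathrm{tr}(Q^+(x_g)Z-Q^-(x_g)\bar Z)}\,d\mu(g).\tag{1}$$
The integrand descends to $\mathcal Y$ by Lemma 3.1(a) and substitution in $x$. The integral converges because $f$ decreases rapidly.

Let $\mathrm K(M)\subset\mathrm{Sp}_4(\mathbb Q)$ be the paramodular group of level $M$, with the entry in $M^{-1}\mathbb Z$ in position $(2,4)$. Put
$$\langle\Theta,\Theta\rangle=\int_{\mathrm K(M)\backslash\mathfrak H_2}\|\tau(Y^{1/2})\Theta(Z)\|^2\,\frac{dX\,dY}{(\det Y)^3}.$$

### 1.3. Results

**Theorem A.** *For every $F$, every even $n\ge0$ and every conductor $\mathfrak n$, the function $\Theta_f$ is a holomorphic cusp form of weight $\tau=\mathrm{Sym}^n\otimes\det^2$ for $\mathrm K(M)$, and*
$$\frac{\langle\Theta_f,\Theta_f\rangle}{\langle f,f\rangle}=\frac{8\,(n+1)!\,D}{(4\pi)^{n+4}}\;L^*(1).$$
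*In particular, $\Theta_f\neq0$.*

**Theorem B.** *Namikawa's conjecture [N, Conjecture 6.3] is true. For every even $n\geq 0$, the integral $I_n$ recalled in (5) below equals*
$$(-1)^{n/2}\,2^{-4n-8}\,(n+1)!^2\,n!\,\pi^{-3n-6}.$$

Theorem B removes the conjectural hypothesis from the inner product formula and the non-vanishing theorem for Namikawa's own lift.

The last theorem shows that the normalisation of (1) is arithmetic. The components $\mathcal Y_c=\Gamma_c\backslash\mathbb H^3$ of $\mathcal Y$ are indexed, through the determinant, by $c\in\mathrm{Cl}_F/\mathrm{Cl}_F^2$. Choose representatives $g_c\in\mathrm{GL}_2(\mathbb A_{F,\rm fin})$ that equal $1$ at almost all places. Put
$$m_c=[g_c,1],\qquad r_c=|\det g_c|_{\mathbb A_F}^{-1},\qquad \Phi_c=\Phi\circ m_c^{-1},\qquad L_c=V\cap m_c\widehat L.$$
Let $\eta_f$ be the Eichler–Shimura–Harder form of $f$. This is a $1$-form with values in polynomials of degree $n$ on $V$. At $g=g_\infty g_c$, its value on the tangent vector $g_\infty e$, for $e\in\mathbb R^3$, is
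$$v\mapsto\ell^{-1}(\partial_ef(g))(u(v_g)).$$

**Theorem C.** *Write $\Theta_f=\sum_{T>0}a(T)e^{2\pi i\,\mathrm{tr}\,TZ}$. Then*
$$a(T)=\frac14\sum_c\ \sum_{x\in\Gamma_c\backslash V^2,\ Q(x)=r_cT}\Phi_c(x)\int_{\Gamma_{c,x}\backslash C_x}\eta_f(t_1x_1+t_2x_2).$$
*Here $\Gamma_{c,x}$ is the stabiliser of $x$, and $C_x$ is the geodesic orthogonal to $x_1,x_2$, oriented by $u(x_{1,g})\times u(x_{2,g})$.*

*Let $R\subset\mathbb C$ be an additive group containing the coefficients, in $\mathbb Z$-bases of the $L_c$, of all integrals of $\eta_f$ between cusps. Then $4a(T)\in R[t_1,t_2]$ for every $T$.*

So for any odd prime $p$, a period that makes these modular symbols $p$-integral makes every Fourier coefficient $p$-integral. For comparison, [N, Theorem B(i)] treats only certain $T$ attached to the field $F$, and Berger [Be] treats $n=0$. Theorem C is an explicit instance of the theory of Kudla–Millson and Funke–Millson [FM]. The main new results are Theorems A and B.

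The vector $\Theta_f$ differs from Namikawa's at the bad primes, and it has the level of the newform of [BDPS]. We do not compute the norm of his vector at non-square-free level, and we make no claim about non-vanishing modulo $p$.

As in [HN] and [N], we start from the Rallis inner product formula. Taking a different lattice for each of $x_1,x_2$ to get paramodular level is a known device [CI], [JR]. For $p\mid D$ the function $\phi_p$ is a genus character; compare the invariants of Müller and Scheithauer [MS]. The new work is the exact evaluation of all the local integrals.

**Conventions.** We write $\omega$ for the Schrödinger model of the Weil representation, for the standard character $\psi$ of $\mathbb A/\mathbb Q$. Thus $\omega(h)\varphi=\varphi\circ h^{-1}$, and the upper unipotent element with symmetric block $B$ acts by $\psi(\mathrm{tr}\,Q(x)B)$. Measures on $V_v$ are self-dual unless stated otherwise. On $G(\mathbb R)$ we use hyperbolic volume times the probability measure on $K$.

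## 2. The archimedean integral

In this section we rescale $V_{\mathbb R}$ so that $D=1$. The self-dual measure is $4\,du_1\cdots du_4$. The Gaussian $\mathcal G=e^{-2\pi(|u|^2+u_4^2)}$ has $\|\mathcal G\|^2=1/4$. Define $\Psi_q^\alpha$ by
$$\Psi_q=P_q(x;t)\,\mathcal G(x_1)\mathcal G(x_2)=\sum_{\alpha=0}^n\binom n\alpha\Psi_q^\alpha(x)\,t_1^\alpha t_2^{n-\alpha}.$$
The map $q\mapsto\Psi_q$ is $K$-equivariant. With primes marking the coordinates of $x_2$,
$$P_{q_0}=-i\,(zu_3'-z'u_3)(t_1z+t_2z')^n.$$
This polynomial is pluriharmonic. By equivariance, so is every $P_q$.

For polynomials on $\mathbb R^3\times\mathbb R^3$ we use the Fock product $\langle\ ,\ \rangle_{\mathcal F}$. Distinct monomials are orthogonal, and the monomial with multi-index $\gamma$ has squared norm $\gamma!\,(8\pi)^{-|\gamma|}$.

**Lemma 2.1.** *Write $h\in\mathrm{SO}^+(3,1)$ in block form $\begin{pmatrix}A&\mathbf b\\ \mathbf c^T&d\end{pmatrix}$. For harmonic polynomials $P,P'$ on $\mathbb R^3\times\mathbb R^3$,*
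$$\langle\omega(h)(P\,\mathcal G\otimes\mathcal G),\,P'\,\mathcal G\otimes\mathcal G\rangle=\frac1{16d^2}\langle P\circ A^{-1},P'\rangle_{\mathcal F}.\tag{2}$$
*For $\Psi_0=\Psi^n_{q_0}$ and $h=\begin{pmatrix}y&w\\0&1\end{pmatrix}$, with $y>0$ and $w\in\mathbb C$, we have*
$$\|\Psi_0\|^2=\frac{(n+2)\,n!}{32\,(4\pi)^{n+2}},\qquad \frac{\langle\omega(h)\Psi_0,\Psi_0\rangle}{\|\Psi_0\|^2}=\frac{8y^3(1+y^2)^n}{(1+y^2+|w|^2)^{n+3}}.\tag{3}$$

*Proof.* Put $B=(A^T)^{-1}$. For $\xi\in\mathbb C^3$, let $\mathcal E_\xi=\exp(\sqrt{8\pi}\,\xi\cdot u-\xi\cdot\xi/2)\,\mathcal G$. We claim that
$$\langle\omega(h)\mathcal E_\xi,\mathcal E_{\xi'}\rangle=\frac1{4d}\exp(\bar\xi'\cdot B\xi),\qquad \det A=d,\qquad B=A-\mathbf b\mathbf c^T/d.$$
By the Cartan decomposition it suffices to treat a boost of length $r$ in the $(u_3,u_4)$-plane. Then $d=\cosh r$, and the last two identities are immediate.

For the first identity, move half of the boost to each factor. In that plane the two Gaussians multiply to $e^{-4\pi d(u_3^2+u_4^2)}$. Apart from the mass $\|\mathcal G\|^2$, the plane contributes
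$$\frac1d\exp\Bigl(\frac{(\xi_3+\bar\xi_3')^2\cosh^2\frac r2+(\xi_3-\bar\xi_3')^2\sinh^2\frac r2}{2d}-\frac{\xi_3^2+\bar\xi_3'^2}2\Bigr)=\frac1d\,e^{\xi_3\bar\xi_3'/d}.$$
The other two variables contribute $e^{\xi_1\bar\xi_1'+\xi_2\bar\xi_2'}$. This proves the claim.

Multiply two copies of this identity and expand in powers of the parameters. We obtain (2) for all polynomials, with $P,P'$ on the left replaced by $e^{-\Delta/16\pi}P$ and $e^{-\Delta/16\pi}P'$. For harmonic polynomials this is (2). Taking $h=1$ gives the value of $\|\Psi_0\|^2$.

Now let $\mathrm{GL}_3(\mathbb C)$ act on polynomials through $\xi\cdot u\mapsto B\xi\cdot u$. Use the orthonormal basis $\epsilon_1=(1,i,0)/\sqrt2$, $\epsilon_2=(0,0,1)$, $\epsilon_3=\bar\epsilon_1$. Then $(zu_3'-z'u_3)z^n$ is a highest weight vector of weight $(n+1,1,0)$. By the Gauss decomposition, its normalised matrix coefficient is $\Delta_1^n\Delta_2$, where $\Delta_i$ are the leading principal minors of $B$. They are
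$$\Delta_1=\bar\epsilon_1\cdot B\epsilon_1,\qquad \Delta_2=\det B\;(\bar\epsilon_3\cdot B^{-1}\epsilon_3)=d^{-1}\,\bar\epsilon_1\cdot A\epsilon_1.$$
The given $h$ acts by
$$(a,z,b)\mapsto\bigl(ya+2\,\mathrm{Re}(z\bar w)+|w|^2b/y,\ z+wb/y,\ b/y\bigr).$$
Hence $d=(1+y^2+|w|^2)/2y$, and the upper left $2\times2$ block of $A$ is the identity. Moreover $\mathbf b_1+i\mathbf b_2=w/y$ and $\mathbf c_1+i\mathbf c_2=w$. Therefore
$$\Delta_2=\frac1d,\qquad \Delta_1=1-\frac{|w|^2}{2yd}=\frac{1+y^2}{1+y^2+|w|^2}.$$
By (2), the ratio in (3) is $d^{-3}\Delta_1^n$, as stated. ∎

**Proposition 2.2.** *Let $\sum e_i\otimes v_i\in\mathcal H\otimes\pi_\infty$ be $K$-invariant, and put $\Xi^\alpha=\sum\Psi_{e_i}^\alpha\otimes v_i$. Then*
$$\int_{G(\mathbb R)}\langle h\Xi^\alpha,\Xi^\beta\rangle\,dh=\delta_{\alpha\beta}\binom n\alpha^{-1}\frac{4\pi}{n+2}\,\|\Xi^n\|^2.\tag{4}$$

*Proof.* For $k\in\mathrm U(2)$, the substitution $x\mapsto xk$ preserves the right side of (2). Also $P_q(xk;t)=\det(k)P_q(x;kt)$. Schur's lemma gives
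$$\langle h\Xi^\alpha,\Xi^\beta\rangle=\delta_{\alpha\beta}\binom n\alpha^{-1}\langle h\Xi^n,\Xi^n\rangle.$$
So it suffices to treat $\Xi=\Xi^n$.

Realise $\pi_\infty$ on functions $v$ with
$$v\Bigl(\begin{pmatrix}s&*\\0&1\end{pmatrix}g\Bigr)=|s|\,(s/|s|)^{\pm\ell}\,v(g),$$
with inner product given by integration over $K$. Either sign may be used. Then $\Xi$ is a function $G(\mathbb R)\to L^2(V_{\mathbb R}^2)$ satisfying $\Xi(gk)=\omega(k)^{-1}\Xi(g)$.

The vector $\Xi(1)$ has extreme weight for the diagonal torus of $K$. For the appropriate sign it is therefore a multiple of $\Psi_0$. Also $\|\Xi(1)\|=\|\Xi\|$. We have
$$\langle h\Xi,\Xi\rangle=\int_K\langle\omega(h)\Xi(kh),\Xi(k)\rangle\,dk=\int_K\langle\omega(kh)\Xi(kh),\Xi(1)\rangle\,dk.$$
By the Iwasawa decomposition and (3), the last integrand is non-negative. So we may integrate over $h$ and absorb $k$. The result is
$$\|\Xi\|^2\int_0^\infty\!\!\int_{\mathbb C}y\cdot\frac{8y^3(1+y^2)^n}{(1+y^2+|w|^2)^{n+3}}\,\frac{d^2w\,dy}{y^3}=\|\Xi\|^2\,\frac{8\pi}{n+2}\int_0^\infty\frac{y\,dy}{(1+y^2)^2}=\frac{4\pi}{n+2}\|\Xi\|^2.\qquad ∎$$

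### Proof of Theorem B

Namikawa writes elements of $V_{\mathbb R}$ as $\begin{pmatrix}p&iq\\ ir&\bar p\end{pmatrix}$. In our coordinates $p=u_1+iu_2$, $q=u_3+u_4$ and $r=u_3-u_4$. His Schwartz function is
$$\sum_{j=-\ell}^{\ell}\varphi_j^\alpha X^{\ell+j}Y^{\ell-j}=-\Psi^\alpha_{(\xi\cdot u)^\ell},\qquad \xi=\bigl(X^2+Y^2,\ i(X^2-Y^2),\ 2iXY\bigr).$$
In particular $\varphi_\ell^n=-\Psi_0$. Put $h_y=\mathrm{diag}(y,1)$. His Whittaker functions satisfy $W_j(h_y)=16\,i^jy^{n+2}K_j(4\pi y)$, and his integral is
$$I_n=\sum_{\alpha,j,k}(-1)^\alpha\binom n\alpha\int_0^1\langle\omega(h_a)\varphi_j^\alpha,\varphi_k^{n-\alpha}\rangle_{\rm Leb}\Bigl(\int_0^\infty W_j(h_{ay})\overline{W_k(h_y)}\,\frac{dy}y\Bigr)(a-a^{-1})^2\,\frac{da}a.\tag{5}$$
The measure on $V_{\mathbb R}^2$ here is Lebesgue measure in $\mathrm{Re}\,p,\mathrm{Im}\,p,q,r$. This is the measure with which the Appendix of [N] evaluates $I_0$. It is one quarter of the self-dual measure used in [N, §5.2]. That discrepancy affects only the power of $2$ in his global formula, and Theorem A uses no constant from [N].

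By torus weights, only the terms with $j=k$ contribute to (5). For these, the $y$-integral is the invariant inner product $\langle h_aW_j,W_j\rangle$ of the Kirillov model. The tensors $\Xi^\alpha=\sum_j\varphi_j^\alpha\otimes W_j$ are $K$-invariant [N, Lemmas 3.3 and 4.4]. So the sum over $j,k$ is $\frac14\langle h_a\Xi^\alpha,\Xi^{n-\alpha}\rangle$.

On bi-$K$-invariant functions, $dh=\pi(a-a^{-1})^2\,da/a$ with $0<a<1$. By (4) only $\alpha=n/2$ contributes, and
$$I_n=\frac{(-1)^{n/2}}{n+2}\|\Xi^n\|^2=\frac{(-1)^{n/2}}{n+2}\,(2n+3)\,\|\Psi_0\|^2\,\|W_\ell\|^2.$$
The second equality holds because the $2n+3$ weight components of an invariant tensor have equal norms.

The classical formula
$$\int_0^\infty K_\nu(y)^2y^{s-1}dy=2^{s-3}\,\frac{\Gamma(s/2)^2\,\Gamma(s/2+\nu)\,\Gamma(s/2-\nu)}{\Gamma(s)}$$
gives $\|W_\ell\|^2=2^{1-2n}\pi^{-2n-4}(n+1)!^2/(2n+3)$. Inserting this and (3) proves Theorem B. ∎

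## 3. The finite Schwartz function

For $h\in H(\mathbb Q_p)$, put $\kappa(h)=\langle\omega(h)\phi_p,\phi_p\rangle/\|\phi_p\|^2$.

**Lemma 3.1.**

(a) *For $k\in\mathrm{GL}_2(\mathcal O_p)$ and $\alpha\in\mathbb Z_p^\times$, we have $\phi_p\circ[k,\alpha]=\chi_p(\alpha)\phi_p$. Hence $\Phi_p$ is fixed by $[U_p,\mathbb Z_p^\times]$.*

(b) *The function $\phi_p$ is fixed by $\mathrm{SL}_2(\mathbb Z_p)$, and $\Phi_p$ is fixed by $\mathrm K(M)_p$.*

(c) *Suppose $p\mid D$, and let $\delta=\mathrm{ord}_pD$. Then $\|\phi_p\|^2=p^{\delta/2}(1-p^{-2})$. Moreover $\kappa(h)=0$ unless the image of $h$ lies in $\mathrm{PGL}_2(\mathcal O_p)$.*

*Proof.* If $p\nmid D$, then $L_p$ is even and self-dual, and the statements about $\phi_p$ are standard. Suppose $p\mid D$; the prime $p=2$ is allowed. Let $\mathfrak p$ be the maximal ideal of $\mathcal O_p$. The conductor of $\chi_p$ is $p^\delta$.

(a) The support of $\phi_p$ consists of the $x\in L_p$ with $\det x\in D\mathbb Z_p$ and $x\not\equiv0\pmod{\mathfrak p}$. This set is stable under $[k,\alpha]$. For a row vector $v$,
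$$a\cdot vxv^*=N(av_1+\bar zv_2)+\det(x)\,Nv_2.$$
If $x$ is in the support and $a$ is a unit, it follows that $\chi_p$ takes the value $\chi_p(a)$ on every unit represented by $x$. The same holds for $b$. So $\phi_p$ is well defined and transforms as stated. For $\Phi_p$, note that $U_p$ is the intersection of $\mathrm{GL}_2(\mathcal O_p)$ with its conjugate by $\mathrm{diag}(1,\nu)$.

(b) The support of $\phi_p$ lies in $\{Q\in\mathbb Z_p\}$. We show that the same is true of its Fourier transform. Then $\phi_p$ is fixed by the upper and lower unipotent subgroups of $\mathrm{SL}_2(\mathbb Z_p)$, which generate that group.

The dual lattice $L_p^\vee$ is given by $a,b\in D\mathbb Z_p$ and $z$ in the different. The function $\phi_p$ is invariant under translation by $L_p^\vee$, so $\hat\phi_p$ is supported in $L_p$.

Diagonalisation shows that, modulo $L_p^\vee$, the support of $\phi_p$ is the orbit of $\mathrm{diag}(1,0)$ under the maps $[k,\alpha]$. Let $y\in L_p$ have adjugate $y'$. Then $\hat\phi_p(y)$ is a constant multiple of
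$$\int_{v}\int_{\mathbb Z_p^\times}\chi_p(\alpha)\,\psi(-\alpha\,v^*y'v/D)\,d\alpha\,dv,$$
where $v$ runs over primitive columns.

The inner Gauss integral vanishes unless $v^*y'v$ is a unit. We may therefore integrate over all of $\mathcal O_p^2$. We may also assume that $y'$ represents a unit, and then that $y'=\mathrm{diag}(\epsilon,\beta)$ with $\epsilon$ a unit. The integral becomes
$$\int_{\mathbb Z_p^\times}\chi_p(\alpha)\,\gamma(-\alpha\epsilon/D)\,\gamma(-\alpha\beta/D)\,d\alpha,$$
where
$$\gamma(s)=\int_{\mathcal O_p}\psi(sNv)\,dv=\int_{\mathbb Z_p}(1+\chi_p(r))\psi(sr)\,dr.$$
We have $\gamma(s)=0$ if $-\delta<\mathrm{ord}\,s<0$. We have $\gamma(\alpha s)=\chi_p(\alpha)\gamma(s)$ if $\mathrm{ord}\,s=-\delta$.

Suppose $Q(y)\notin\mathbb Z_p$, so that $0\le\mathrm{ord}\,\beta<\delta$. The integrand is then zero or a constant multiple of $\chi_p(\alpha)^3$. Its integral vanishes, as required.

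Now let $p$ be arbitrary. The similitude factor of $j$ is $M$ times a unit. Hence $\Phi_p$ is fixed by both long-root $\mathrm{SL}_2$ subgroups of $\mathrm K(M)_p$. Since $jL_p\subset DL_p\subset L_p^\vee$, we have $(x_1,x_2)\in\mathbb Z_p$ on the support of $\Phi_p$. This gives invariance under one short-root subgroup of $\mathrm K(M)_p$. Conjugating by the Weyl elements of the two $\mathrm{SL}_2$'s gives the other three. These groups generate $\mathrm K(M)_p$ by [RS, (2.7) and Lemma 3.3.1].

(c) Since $[L_p:L_p^\vee]=p^{3\delta}$, the lattice $L_p$ has volume $p^{3\delta/2}$. The part of the support where $a$ is a unit has relative measure $(1-p^{-1})p^{-\delta}$. On the rest, $b$ is a unit and $z\in\mathfrak p$, which gives relative measure $(1-p^{-1})p^{-1-\delta}$. Adding these gives $\|\phi_p\|^2$.

If $h=[g,\alpha]\in H(\mathbb Q_p)$, then $\det g$ has even valuation in $F_{\mathfrak p}$. By (a) and the Cartan decomposition, it suffices to show that $\kappa(h)=0$ for
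$$h:(a,z,b)\mapsto(p^ia,\ z,\ p^{-i}b),\qquad i\ge1.$$
The product $\phi_p(x)\phi_p(hx)$ is supported where
$$a\in\mathbb Z_p^\times,\qquad z\in\mathcal O_p,\qquad b\in p^i\mathbb Z_p^\times\cap(Nz/a+D\mathbb Z_p).$$
There it equals $\chi_p(p^{-i}ab)$. For fixed $a$ and $z$, the range of $b$ is stable under the units congruent to $1$ modulo $p^{\delta-1}$. The character $\chi_p$ is non-trivial on this group. So the integral over $b$ vanishes. ∎

## 4. The local integrals at finite places

Fix a prime $\mathfrak p$ of $F$. Put $m=\mathrm{ord}_{\mathfrak p}\mathfrak n$ and $a_k=N\mathfrak p^{k/2}\lambda(\mathfrak p^k)$.

A *path* will mean a directed path of length $m$, without backtracking, in the tree of $\mathrm{PGL}_2(F_{\mathfrak p})$. The group acts transitively on paths. The image of $U_{\mathfrak p}$ is the stabiliser of the path $\mathbf o=(o_0,\dots,o_m)$ from the standard vertex $o_0$ to $o_m=\mathrm{diag}(1,\nu)o_0$.

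Let $v$ be a unit newvector, and put $\sigma(g\mathbf o)=\langle\pi_{\mathfrak p}(g)v,v\rangle$. Define the formal power series
$$\mathcal M_{\mathfrak p}(X,Y)=\sum_{\mathbf y}\sigma(\mathbf y)\,X^{\mathrm{dist}(o_0,y_0)}\,Y^{\mathrm{dist}(o_m,y_m)},\qquad E_k(X)=X^k(1-X^2).$$

**Lemma 4.1.** *If $m=0$, then $\mathcal M_{\mathfrak p}=\sum_ka_kE_k(XY)$. If $m\ge1$, then $\mathcal M_{\mathfrak p}=\sum_ka_kE_k(X)E_k(Y)$.*

*Proof.* **Case $m=0$.** The Hecke operator $T(\mathfrak p^k)$ has eigenvalue $a_k$. It is the sum over the spheres of radii $k,k-2,\dots$. This is equivalent to the stated formula.

**Case $m=1$.** Here $a_k=a^k$ with $a=\pm1$. Reversing an edge multiplies $\sigma$ by the Atkin–Lehner sign $-a$. The sum of $\sigma$ over the edges leaving a vertex is zero, because there is no spherical vector. Hence the sum of $\sigma$ over the forward continuations of an edge $\mathbf y$ is $a\sigma(\mathbf y)$. The same holds for backward continuations.

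For $k\ge1$, the $k$-th forward continuations of $\mathbf o$ contribute $a^kX^kY^k$, and so do the backward ones. Their reverses contribute $-a^{k+1}X^{k+1}Y^{k-1}$ and $-a^{k+1}X^{k-1}Y^{k+1}$. Together with $\mathbf o$ and its reverse, these are all the edges. So
$$\mathcal M_{\mathfrak p}=1-aXY+\frac{2aXY-X^2-Y^2}{1-aXY}=\frac{(1-X^2)(1-Y^2)}{1-aXY}.$$

**Case $m\ge2$.** Here $a_k=0$ for $k\geq1$. Fix $y_1,\dots,y_{m-1}$. Regard $\sigma(\mathbf y)$ as a matrix indexed by the neighbours $y_0$ of $y_1$ and the neighbours $y_m$ of $y_{m-1}$, with entry zero when $\mathbf y$ backtracks. Its row and column sums vanish, because $\pi_{\mathfrak p}$ has no vector of level $m-1$.

If $y_1=o_0$, then $X^{\mathrm{dist}(o_0,y_0)}$ is constant in $y_0$. Otherwise it is a constant plus $(1-X^2)X^{\mathrm{dist}(o_0,y_0^*)}$ times the indicator of $y_0^*$, the neighbour of $y_1$ in the direction of $o_0$. The same holds at the other end. The constants contribute nothing.

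The contribution of $y_1,\dots,y_{m-1}$ is therefore zero unless $\mathbf y^*=(y_0^*,y_1,\dots,y_{m-1},y_m^*)$ exists and does not backtrack. In that case the walk from $o_0$ through $\mathbf y^*$ to $o_m$ does not backtrack either. Its length must be $m$, so $\mathbf y^*=\mathbf o$. Hence $\mathcal M_{\mathfrak p}=(1-X^2)(1-Y^2)$. ∎

Let $U_{H,p}\subset H(\mathbb Q_p)$ be the preimage of the image of $U_p$ in $G(\mathbb Q_p)$, and give it volume one. Let $\sigma_p$ be the normalised newvector matrix coefficient of $\bigotimes_{\mathfrak p\mid p}\pi_{\mathfrak p}$. Put
$$Z_p=\|\Phi_p\|^{-2}\int_{H(\mathbb Q_p)}\langle\omega(h)\Phi_p,\Phi_p\rangle\,\sigma_p(h)\,dh,\qquad A_p=\sum_{k\ge0}\lambda(p^k\mathcal O)\,p^{-k}.$$

Such integrals converge absolutely, for any Schwartz functions and any matrix coefficient. Indeed, the Weil coefficient is $O([L_p:L_p\cap hL_p]^{-2})$. The Cartan double coset of $h$ has volume $O([L_p:L_p\cap hL_p]^{2})$. Matrix coefficients of generic unitary representations decay exponentially in the Cartan parameters.

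**Proposition 4.2.**
$$Z_p=\begin{cases}(1-p^{-4})A_p& p\nmid M,\\ (1-p^{-2})^2A_p& p\mid M,\ p\nmid D,\\ 1&p\mid D.\end{cases}$$

*Proof.* The normalised Weil coefficient is $\kappa(h)\kappa(j^{-1}hj)$.

**Ramified $p$.** By Lemma 3.1(a) and (c), this is the characteristic function of $U_{H,p}$. So $Z_p=1$.

For $p\nmid D$ we have $\kappa(h)=[L_p:L_p\cap hL_p]^{-1}$. Replacing $h$ by $j^{-1}hj$ replaces the base vertex $o_0$ by $o_m$.

**Inert $p$.** The set $H(\mathbb Q_p)/U_{H,p}$ is the set of all paths. If $h$ moves $o_0$ a distance $d$, its elementary divisors on $L_p$ are $p^d,1,1,p^{-d}$. So $\kappa(h)=p^{-d}$ and $Z_p=\mathcal M_{\mathfrak p}(p^{-1},p^{-1})$. Now apply Lemma 4.1, with $a_k=p^k\lambda(p^k\mathcal O)$.

**Split $p=\mathfrak p\mathfrak p'$.** The set $H(\mathbb Q_p)/U_{H,p}$ consists of the pairs of paths whose initial vertices lie at distances $d\equiv d'\pmod 2$ from the base vertices. The elementary divisors are $p^{(\pm d\pm d')/2}$. So $\kappa(h)=p^{-\max(d,d')}$.

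Define a bilinear form by $B_s(X^d,X^{d'})=s^{\max(d,d')}$ if $d\equiv d'\pmod 2$, and $0$ otherwise. Then
$$Z_p=(B_{1/p}\otimes B_{1/p})(\mathcal M_{\mathfrak p},\mathcal M_{\mathfrak p'}).$$
Directly from the definition,
$$B_s(E_k,X^d)=s^k(1-s^2)\,\mathbf 1_{d\le k,\ d\equiv k\ (2)},\qquad B_s(E_k,E_l)=s^k(1-s^2)\,\delta_{kl}.\tag{6}$$
Also $A_p=\sum a_ka_k'p^{-2k}$. The rearrangements below are justified by the bound $a_k,a_k'\ll p^{k(1-\epsilon)}$, valid for some $\epsilon>0$.

* If both primes divide $\mathfrak n$, apply the second identity of (6) in each variable. This gives $(1-p^{-2})^2A_p$.
* If neither does, both series are series in $XY$. The same identity with $s=p^{-2}$ gives $(1-p^{-4})A_p$.
* If only $\mathfrak p$ does, then $\mathcal M_{\mathfrak p'}=\sum_d(a_d'-a_{d-2}')X^dY^d$, where $a'_{-1}=a'_{-2}=0$. Apply the first identity of (6). The sum over $d$ telescopes to $a_k'$, and we get $(1-p^{-2})^2A_p$. ∎

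## 5. Proof of Theorem A

### 5.1. The Rallis inner product formula

We use the following case of the theorem of Gan, Qiu and Takeda [GQT, §11]; see also [N, Proposition 5.4].

Let $W$ be a quaternary quadratic space over $\mathbb Q$. Let $S\ni2,\infty$ be a finite set of places outside which all data are unramified. Let $\xi_1,\xi_2$ be cusp forms on $\mathrm O(W)(\mathbb A)$ with the same Hecke eigenvalues outside $S$. Assume that their partial standard $L$-function $L^S(s)$ is holomorphic at $1$, and that the representation they generate has zero theta lift to $\mathrm{SL}_2$. Then their lifts to $\mathrm{Sp}_4$ are cuspidal, and
$$\langle\theta(\varphi_1,\xi_1),\theta(\varphi_2,\xi_2)\rangle=C_S\int_{\mathrm O(W)(\mathbb Q_S)}\langle\omega(h)\varphi_{1,S},\varphi_{2,S}\rangle\langle R(h)\xi_1,\xi_2\rangle\,dh,\qquad C_S=\frac{L^S(1)}{\zeta^S(2)\zeta^S(4)},\tag{7}$$
provided the integral converges absolutely. Here $R$ is right translation, and $\mathrm{Sp}_4(\mathbb Q)\backslash\mathrm{Sp}_4(\mathbb A)$ has volume one.

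Both sides are quadratic in the Haar measure on $\mathrm O(W)(\mathbb A)$. So any measure may be used that gives volume one to the maximal compact subgroups outside $S$. The cited theorem concerns an irreducible representation, and it extends to finite sums. Non-isomorphic summands have orthogonal lifts by Howe duality, and isomorphic ones are handled by polarisation.

### 5.2. Reduction to the components

We have $H(\mathbb R)=\{\pm1\}\times G(\mathbb R)$, and we give $\{\pm1\}$ mass one. Put $[H]=H(\mathbb Q)\backslash H(\mathbb A)$ and $U_{H,c}=m_c\bigl(\prod_pU_{H,p}\bigr)m_c^{-1}$. The group $U_{H,c}$ has volume one.

**Lemma 5.1.** *For an integrable function $\Lambda$ on $\mathcal Y$, we have $\int_{[H]}\Lambda(hg_c)\,dh=\frac12\int_{\mathcal Y_c}\Lambda\,d\mu$.*

*Proof.* Let $[g,\alpha]\in H(\mathbb A_{\rm fin})$. By Hilbert 90, $\det g$ lies in $\mathbb Q^\times\widehat{\mathbb Z}^\times$ times the squares of finite idèles of $F$. Strong approximation for $\mathrm{SL}_2$ over $F$ then gives $H(\mathbb A_{\rm fin})=H(\mathbb Q)U_{H,c}$.

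If $\gamma\in\Gamma_c$, then $\det\gamma$ generates the square of an ideal, so $N\det\gamma$ is a rational square. Hence $H(\mathbb Q)\cap U_{H,c}=\{\pm1\}\times\Gamma_c$. The element $-1$ acts trivially on $\mathbb H^3$, which gives the factor $\frac12$. ∎

Write $\Theta_f=\sum_c\Theta_c$, where $\Theta_c$ is the integral (1) over $\mathcal Y_c$. Write $f=\sum f_ie_i$ in an orthonormal basis of $\mathcal H$. On $V_c=(V,Q/r_c)$, take the Schwartz functions $\Psi_{e_i}(x/\sqrt{r_c})\otimes\Phi_c$. Integrate their theta kernels against $f_i(hg_c)$ over $[H]$ and sum over $i$. Call the result $\theta_c$.

The form $\theta_c$ has weight $\tau$, because $P_q$ is pluriharmonic [N, Lemma 4.4(i)]. At each finite place, $m_c:V\to V_c$ has unit similitude factor. So Lemma 3.1(b) shows that $\theta_c$ is fixed by every $\mathrm K(M)_p$. By Lemma 5.1 and the formulas for $\omega$ on the Siegel parabolic, the classical form attached to $\theta_c$ is $\frac12\Theta_c$.

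### 5.3. Passing from $\mathrm{SO}(V)$ to $\mathrm O(V)$

Let $S$ contain $2$, $\infty$, the primes dividing $M$, and the places where some $g_c\neq1$. Put $K^S=\prod_{p\notin S}\mathrm O(L_p)$. Extend $\xi(h)=f_i(hg_c)$ to $\mathrm O(V)(\mathbb A)$ by
$$\tilde\xi(\gamma hk)=\xi(h)\qquad(\gamma\in\mathrm O(V)(\mathbb Q),\ h\in H(\mathbb A),\ k\in K^S),$$
and by zero elsewhere. This is a well-defined cusp form, and its theta lift is the integral over $[H]$ used above. It is a Hecke eigenform outside $S$, with standard $L$-function $L^S(s,\mathrm{As}^+\pi)$. Since $\pi\not\cong\pi^c$, this function is holomorphic and non-zero at $s=1$ [GS, Theorem 4.3].

The lift to $\mathrm{SL}_2$ vanishes. Otherwise, by the unramified theta correspondence [R], the Satake parameter at every split $p\notin S$ would have the eigenvalue $1$. Its eigenvalues are $\alpha_{\mathfrak p}^{\pm1}\alpha_{\mathfrak p'}^{\pm1}$, so this would force $\pi_{\mathfrak p}\cong\pi_{\mathfrak p'}$. Strong multiplicity one would then give $\pi\cong\pi^c$. Thus §5.1 applies, and $\theta_c$ is cuspidal.

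The support of $\tilde\xi$ lies in the set of elements whose determinant is the same at all places of $S$. So the integrand of (7) is supported on
$$H_S^*=H(\mathbb Q_S)\cup\iota_SH(\mathbb Q_S),$$
where $\iota$ is the reflection $z\mapsto\bar z$. Note that $\iota[g,\alpha]\iota=[\bar g,\alpha]$. We let $\iota_S$ act on functions on $G(\mathbb A)$ by $R(\iota_S)f(g)=f(\bar g)$.

Substitute $m_chm_c^{-1}$ for $h$ in (7). We obtain
$$\|\theta_c\|^2=C_S\sum_{\alpha,i,k}\binom n\alpha\int_{H_S^*}\langle\omega(h)(\Psi_{e_i}^\alpha\otimes\Phi_S),\Psi_{e_k}^\alpha\otimes\Phi_S\rangle\Bigl(\int_{[H]}(R(h)f_i)(h_1g_c)\,\overline{f_k(h_1g_c)}\,dh_1\Bigr)dh.$$
On each of the two cosets, the inner integral is a matrix coefficient of $\pi_S$. So the outer integral converges absolutely. At finite places this was shown in §4. At infinity it follows from (2) and the temperedness of $\pi_\infty$.

The left side does not change if $g_c$ is multiplied on the right by an element of $\prod_{p\in S}U_p$. Average over this compact group and sum over $c$. By Lemma 5.1, the inner integral becomes $\frac12\langle R(h)f_i,f_k\rangle$, where the product is now over $G(\mathbb Q)\backslash G(\mathbb A)$.

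On the coset of $\iota_S$ this product vanishes, since $\pi^c$ is orthogonal to $\pi$. On $H(\mathbb Q_S)$ it factors into local matrix coefficients. Apply Proposition 2.2, with $\|\Xi^n\|^2=\|\Psi_0\|^2\langle f,f\rangle$, and use (3). This gives
$$\sum_c\|\theta_c\|^2=\frac{(n+1)!}{64\,(4\pi)^{n+1}}\,\langle f,f\rangle\;C_S\prod_{p\in S}\|\Phi_p\|^2Z_p.\tag{8}$$

We have $\|\Phi_p\|^2=|M|_p^2\,\|\phi_p\|^4$. By Lemma 3.1(c),
$$\prod_p\|\Phi_p\|^2=DM^{-2}\prod_{p\mid D}(1-p^{-2})^2.$$
Proposition 4.2 now gives
$$C_S\prod_{p\in S}\|\Phi_p\|^2Z_p=\frac{D\,L^*(1)}{\zeta(2)\zeta(4)\,i(M)},\qquad i(M)=M^2\prod_{p\mid M}(1+p^{-2}).\tag{9}$$

### 5.4. Holomorphy, orthogonality and conclusion

**Holomorphy.** As a representation of $\mathrm{SO}^+(3,1)$, $\pi_\infty$ has infinitesimal character $(n+1,0)$. By [P], so does $\theta_c$. This is also the infinitesimal character of the lowest weight module of weight $\tau$.

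On vectors of weight $\tau$, the Casimir operator equals its eigenvalue on that module plus a non-zero multiple of $\sum(E^-)^*E^-$. Here $E^-$ runs over an orthonormal basis of the lowering operators. Since $\theta_c$ is cuspidal, we get $\sum\|E^-\theta_c\|^2=0$. So $\Theta_c$ is holomorphic.

**Orthogonality.** Let $c\ne c'$. By genus theory, $r_c/r_{c'}$ is not a local norm at some $p\mid D$. Then $V_{c,p}$ and $V_{c',p}$ have the same discriminant character but lie in different Witt towers.

By the conservation relation [SZ], the first occurrence dimensions of an irreducible representation of $\mathrm{Sp}_4(\mathbb Q_p)$ in these two towers add up to $12$. No such representation occurs for both quaternary spaces. Hence $\theta_c$ and $\theta_{c'}$ are orthogonal.

**The constant.** The volume of $\mathrm{Sp}_4(\mathbb Z)\backslash\mathfrak H_2$ is $\pi^3/270$ [Si]. For $m\ge1$, the Klingen congruence subgroup of level $p^m$ has index $p^{3m}(1+p^{-1})(1+p^{-2})$ in $\mathrm{Sp}_4(\mathbb Z_p)$. It has index $p^m(1+p^{-1})$ in $\mathrm K(p^m)_p$ [RS, Lemma 3.3.1]. So $\mathrm K(M)\backslash\mathfrak H_2$ has volume $i(M)\pi^3/270$, and
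$$\langle\Theta_f,\Theta_f\rangle=4\cdot\frac{\pi^3}{270}\,i(M)\sum_c\|\theta_c\|^2.$$
Insert (8), (9) and $\zeta(2)\zeta(4)=\pi^6/540$. We obtain
$$\frac{\langle\Theta_f,\Theta_f\rangle}{\langle f,f\rangle}=\frac{(n+1)!\,D\,L^*(1)}{8\pi^3(4\pi)^{n+1}}=\frac{8\,(n+1)!\,D}{(4\pi)^{n+4}}\,L^*(1).$$

Finally, $L^*(1)$ is the non-zero number $L^S(1,\mathrm{As}^+\pi)$ times finitely many Euler factors. Each of these converges at $s=1$ and is the reciprocal of a polynomial in $p^{-s}$. At primes dividing $N\mathfrak n$ this holds because $\lambda(\mathfrak p^k)=\lambda(\mathfrak p)^k$ for $\mathfrak p\mid\mathfrak n$. So $L^*(1)\ne0$, and $\Theta_f\neq0$. ∎

## 6. Proof of Theorem C

By Theorem A only positive definite $T$ occur, and $a(T)$ does not depend on $Y$. Take $Y=y\cdot1_2$ in (1) and unfold. For every $y>0$,
$$a(T)=\sum_c\sum_x\Phi_c(x)\;y\int_{\Gamma_{c,x}\backslash\mathbb H^3}P_{f(g)}(x_g;t)\,e^{-4\pi y|w|^2}\,d\mu(g),\qquad w=\bigl(u_4(x_{1,g}),u_4(x_{2,g})\bigr).$$
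The sum is over the orbits in the statement. By reduction theory, only finitely many contribute.

Write a point of the hyperboloid $Q=-1$ as $e+\sqrt{1+Q(e)}\,\rho(s)$. Here $e$ lies in the plane spanned by $x_1,x_2$, and $\rho$ parametrises $C_x$ by arc length. Then
$$d\mu=de\,ds=(\det T)^{-1/2}\,dw\,ds.$$
Since $Q^+(x_g)=T+ww^T$, we have $P_{f(g)}(x_g;t)\ll\|f(g)\|(1+|w|)^{n+2}$.

There are two cases.

* If the plane $x^\perp$ is anisotropic over $\mathbb Q$, then $\Gamma_{c,x}\backslash C_x$ is compact. We use that $f$ is bounded.
* Otherwise $\Gamma_{c,x}$ is trivial and $C_x$ joins two cusps. The point $(s,w)$ lies at distance $\log(1+|w|)+O(1)$ from $\rho(s)$. The decay of $f$ at the cusps gives $\|f(g)\|\ll(1+|w|)e^{-|s|}$.

In both cases, dominated convergence applies as $y\to\infty$, after rescaling $w$ by $\sqrt y$. We have $y\int e^{-4\pi y|w|^2}dw=\frac14$. On $C_x$, the vector $u(x_{1,g})\times u(x_{2,g})$ is $\sqrt{\det T}$ times the unit tangent vector. So the limit is the stated formula.

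For integrality, note that $\Phi_c$ takes the values $0,\pm1$ and is supported on $L_c^2$. A geodesic joining two cusps contributes a modular symbol evaluated at $t_1x_1+t_2x_2$. This lies in $R[t_1,t_2]$.

It remains to treat closed geodesics. The form $\eta_f$ takes values in the harmonic polynomials of degree $n$ on $V_{\mathbb R}$. This representation has the same infinitesimal character as the unitary representation $\pi_\infty$, so $\eta_f$ is closed [BW, II.3.1].

Let $\gamma$ generate $\Gamma_{c,x}$. It fixes $t_1x_1+t_2x_2$, so the closed form $\eta_f(t_1x_1+t_2x_2)$ is $\gamma$-invariant. Its integral from a point $o$ to $\gamma o$ is therefore independent of $o$. Moving $o$ to a cusp turns this integral into a modular symbol too. ∎
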